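\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Rotating spiral solutions to the flat Euler--Poisson equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

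\begin{document}
\maketitle

\begin{abstract}
We study a razor-thin inviscid fluid disc which is subject only to its own Newtonian gravity. For every $m\ge2$ and every pitch angle we construct exact solutions of finite mass whose density rotates rigidly and has $m$ spiral arms. The perturbation of the density is uniformly close to a logarithmic spiral, and the fluid streams through the arms. The fluid may be an inhomogeneous liquid in vacuum or an ideal gas under a large ambient pressure. Hence stationary spiral density waves exist without dissipation or forcing, in spite of the linear anti-spiral theorem. The solutions bifurcate from discs whose rotation law is tuned to produce a double resonance.

\medskip\noindent\textbf{Mathematical Subject Classification:} 35Q31, 35Q85, 35R35, 85A15.
\end{abstract}

\tableofcontents

\section{Introduction and previous results}

Differential rotation quickly winds up any material spiral in a galactic disc. Lin and Shu \cite{LS} therefore proposed that spiral arms are density waves, that is, patterns which rotate rigidly while the matter passes through them. We refer to \cite{BL,BT,Shu} for the large theory, mostly linear or asymptotic, that grew out of this hypothesis.

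There are two classical objections to an exactly stationary spiral. The first is the \emph{anti-spiral theorem} of Lynden-Bell and Ostriker \cite{LO}: without dissipation, a non-degenerate neutral mode of a rotating fluid body has no spiral structure. The second is that spiral waves propagate radially \cite{Toomre} and their gravity transports angular momentum \cite{LK}, whereas in an isolated steady disc the total flux vanishes at every radius. Stationary logarithmic spirals do occur in scale-free discs \cite{ST,SLLG}, but these discs are singular and have infinite mass, and the analysis is linear or numerical. To the best of our knowledge it has remained open whether the nonlinear, non-dissipative equations have any stationary spiral solution of finite mass.

Rigorous results on flat self-gravitating matter concern other shapes. Rein \cite{Rein} constructed axisymmetric flat steady states of the Vlasov--Poisson system, and rotating flat systems were studied in \cite{DF}. The work closest to ours is that of Alonso-Or\'an, Kepka and Vel\'azquez \cite{AKV}. They obtained rotating flat liquid bodies of constant density, with internal motion, which are deformed by a small external particle. Their non-resonance condition yields local uniqueness, and uniqueness forces a mirror symmetry.

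In this paper we show that stationary spirals exist in fluid discs. We take from \cite{AKV} the following scheme. The Grad--Shafranov ansatz and a conformal map reduce the problem to a fixed disc, the linearization is diagonalized by Fourier series, and an equation left over by the implicit function theorem is recovered from a conservation law. The new step is to use the free functions of the ansatz to make the non-resonance condition fail in one angular mode, with a two-dimensional kernel prescribed in advance. This rests on an explicit nonlocal operator whose ground states are logarithmic spirals (Lemma \ref{lem:model}), and on a way of realizing this operator by a rotation law (Section \ref{sec:linear}).

Several other ingredients are borrowed. The stream function for variable density is the one of Long and Yih \cite{Long,Yih}, and the logarithmic form of the potential is due to Kalnajs \cite{Kalnajs}. We also use a Picone identity and one-dimensional homogenization \cite{Braides}. In the theory of water waves, multi-dimensional kernels were produced by tuning the vorticity in \cite{EEW}, and mirror symmetry was broken with the help of extra parameters in a model equation in \cite{MS}. For a recent construction of asymmetric waves by concentrated vorticity see \cite{WYZ}.

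\subsection{Setting of the problem}

The fluid occupies a bounded domain in the plane. We look for solutions which are stationary in a frame rotating with angular speed $\Omega$, the pattern speed. In this frame let $E$ be the domain, $\Sigma$ the surface density, $v$ the velocity and $P$ the excess of the pressure over its constant ambient value. With $J(x_1,x_2)=(-x_2,x_1)$ the equations are
\begin{equation}\label{eq:EP}
\begin{cases}
\Sigma\big((v\cdot\nabla)v+2\Omega Jv+\nabla W\big)+\nabla P=0&\text{in }E,\\
\dv(\Sigma v)=0,\qquad v\cdot\nabla\big(\Sigma(1+\eta P)^{-1/\gamma}\big)=0&\text{in }E,\\
v\text{ is tangent to }\partial E,\qquad P=0&\text{on }\partial E,
\end{cases}
\end{equation}
where
\[
W=U-\frac{\Omega^2}{2}|x|^2,\qquad U(x)=-\int_E\frac{\Sigma(x')}{|x-x'|}\,dx'.
\]
The exponent $\gamma>1$ is fixed, and the parameter $\eta\ge0$ distinguishes two cases.
\begin{enumerate}
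\item[(A)] If $\eta=0$, then $v\cdot\nabla\Sigma=\dv v=0$. The fluid is an inhomogeneous incompressible liquid, and it may be surrounded by vacuum.
\item[(B)] If $\eta>0$, the fluid is an ideal gas with pressure $\eta^{-1}+P$, whose entropy is constant along streamlines. The ambient pressure is $\eta^{-1}$.
\end{enumerate}
There is no halo, central mass or other external field. In the inertial frame a solution of \eqref{eq:EP} is a global solution of the free-boundary Euler--Poisson system whose density rotates rigidly.

Section \ref{sec:reform} reformulates \eqref{eq:EP} and states the result. Section \ref{sec:prelim} contains the model operator and other tools. The derivative of the reduced problem is computed in Section \ref{sec:frechet}, its kernel and range are studied in Section \ref{sec:linear}, and Section \ref{sec:proof} concludes the proof.

\section{Reformulation of the problem and main result}\label{sec:reform}

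\subsubsection*{Grad--Shafranov method}
Given smooth functions $R>0$ and $B$ on $\R$, we look for $\psi,q,H$ on $E$ such that
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\Sigma=R(\psi)\,q,\qquad v=\frac{J\nabla\psi}{q\sqrt{R(\psi)}},\\
q=\Big(1+\frac{\gamma-1}{\gamma}\,\eta H\Big)^{1/(\gamma-1)},\qquad
H=B(\psi)-\frac{|\nabla\psi|^2}{2q^2}-R(\psi)W .
\end{gathered}
\end{equation}
We put $P=H$ in Case (A) and $P=(q^\gamma-1)/\eta$ in Case (B). Then $\nabla P=q\nabla H$ and the second line of \eqref{eq:EP} holds. The field $V=J\nabla\psi/q$ satisfies $\Sigma(v\cdot\nabla)v=q(V\cdot\nabla)V$ and $(V\cdot\nabla)V=\frac12\nabla|V|^2+(\operatorname{curl}V)JV$. This gives
\begin{equation}\label{eq:residual}
\begin{gathered}
\Sigma\big((v\cdot\nabla)v+2\Omega Jv+\nabla W\big)+\nabla P=-\cE\,\nabla\psi,\\
\cE:=\dv\Big(\frac{\nabla\psi}{q}\Big)+2\Omega\sqrt{R(\psi)}-q\big(B'(\psi)-R'(\psi)W\big).
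\end{gathered}
\end{equation}
It is thus enough to solve $\cE=0$ in $E$ with $\psi=H=0$ on $\partial E$.

\subsubsection*{Unperturbed solutions}
Let $(r,\theta)$ be polar coordinates and $t=\log r$. Take $\delta>0$ and a cutoff $0\le\chi\le1$ in $C_c^\infty((-\infty,-\log3))$. Take also a smooth function $a(t)>0$ which equals $\frac32e^{2t}$ outside a compact subset of $(-\infty,-\log3)$. Set
\begin{equation}\label{eq:background}
\Sigma_0(r)=1+\delta\int_{\log r}^\infty\chi(t)e^{-t/2}\,dt,\qquad \psi_0(r)=-\int_r^1\sqrt{a(\log s)}\,ds .
\end{equation}
Let $W_0$ be the function $W$ for the density $\Sigma_0$ on the unit disc $\D$. The function $\psi_0$ is smooth in $r^2$ with positive derivative, so we can define $R$ and $B$ by
\[
R(\psi_0)=\Sigma_0,\qquad B'(\psi_0)=\Delta\psi_0+2\Omega\sqrt{\Sigma_0}+R'(\psi_0)W_0,\qquad B(0)=\tfrac34+W_0(1).
\]
Both $R$ and $B'$ are constant near the ends of the range of $\psi_0$, and we extend them by these constants. Then $(\D,\psi_0)$ is a solution for $\eta=0$. Below, $a$ will depend affinely on a parameter $p\in\R^3$. In that case $\psi_0,R,B$ depend smoothly on $p$, while $\Sigma_0$ does not depend on $p$.

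\subsubsection*{Conformal mappings}
Identify $\R^2$ with $\C$. As in \cite{AKV} we write $E=f(\D)$, where $f(x)=x+h(x)$ and $h$ is holomorphic and small. We denote composition with $f$ by a tilde and put $\tilde\psi=\psi_0+\phi$.

Fix $m\ge2$. The space $\X$ consists of the pairs $y=(\phi,h)$ in $C^{1,1/2}(\overline\D)$ such that $\phi$ vanishes on $\partial\D$ and is invariant under rotation by $2\pi/m$, and $h=\sum_{j\ge0}h_jx^{jm+1}$ with $h_0\in\R$. The space $\Y$ consists of the pairs formed by such a function $\phi$ and a function in $C^{1/2}(\partial\D)$ with the same invariance. We allow $B$ to be replaced by $B+\Gamma$, where $\Gamma$ ranges over a finite-dimensional space of smooth functions, and define
\begin{equation}\label{eq:F}
\F(y;p,\Gamma,\eta)=\Big(\Delta^{-1}\big[\,|f'|^2\tilde\cE\,\big],\ \tilde H|_{\partial\D}\Big)\in\Y .
\end{equation}
Here $\Delta^{-1}$ is the Dirichlet inverse on $\D$, and $\tilde q$ is determined by \eqref{eq:ansatz}, see Proposition \ref{pro:smooth}. We have to solve $\F=0$, and we know that $\F(0;p,0,0)=0$.

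\subsection{Notation}
\begin{itemize}
\item Radial profiles are regarded as functions of $r$ or of $t$. The profiles $\xi,\chi,a,w,k_n$ below are always evaluated at $t$, so that $\xi(0)$ is a value on $\partial\D$. Convolution in $t$ is denoted by $*$.
\item For a real symmetric bilinear form $Q$ we write $Q[u]=Q(u,u)$. Such forms are extended to complex functions bilinearly.
\item $\cH$ is the Hilbert space of real $\xi$ on $(-\infty,0]$ with $\int e^{2t}(\xi_t^2+\xi^2)\,dt<\infty$.
\item The letters $c,C$ stand for positive constants whose values may change.
\end{itemize}

\subsection{Main result and strategy of the proof}
The radial envelope of the arms will be
\[
\mathcal A(s)=\frac{2s^{1/6}}{1+s^{10/3}}=\frac{s^{-3/2}}{\cosh(\frac53\log s)} .
\]

\begin{thm}\label{thm:main}
Let $m\ge2$ be an integer, $\kappa\in\R\setminus\{0\}$, $|\Omega|\le\frac12$, $\gamma>1$ and $\tau\in(0,1)$. There are $r_0\in(0,\tau)$, constants $\eps_0,\eta_0>0$ and a smooth non-increasing radial function $\Sigma_0\ge1$ with the following property. For all $\eps\in(0,\eps_0]$ and $\eta\in[0,\eta_0\eps]$, problem \eqref{eq:EP} has a solution such that:
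\begin{enumerate}
\item[(i)] $E$ is a $C^{1,1/2}$ Jordan domain containing $\{r\le\frac12\}$, the functions $\Sigma>0$, $v$, $P$ belong to $C^{1/2}(\overline E)\cap C^\infty(E)$, and the solution is invariant under rotation by $2\pi/m$;
\item[(ii)] at every point of $E\setminus\{0\}$,
\begin{equation}\label{eq:spiral}
\Big|\Sigma-\Sigma_0(r)-\eps\,\mathcal A\Big(\frac r{r_0}\Big)\cos\Big(m\theta+\kappa\log\frac r{r_0}\Big)\Big|\le\tau\eps ;
\end{equation}
\item[(iii)] $v\cdot Jx>0$ at every point of $E$ with $r\ge\tau r_0$.
\end{enumerate}
\end{thm}

By (iii) the fluid overtakes the pattern, so the arms are waves and not material curves. They can make any prescribed number of turns.

\begin{cor}\label{cor:main}
Let $\Lambda>1$ and $\vartheta_0>0$, and let $\tau$ be small enough in terms of $\Lambda,\vartheta_0,\kappa,m$. On each circle of radius $r\in[r_0/\Lambda,r_0\Lambda]$, every maximum point of $\Sigma$ lies within an angle $\vartheta_0$ of one of the $m$ spirals $m\theta+\kappa\log(r/r_0)\in2\pi\mathbb Z$. Moreover, $\Sigma$ has no axis of symmetry.
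\end{cor}

\begin{rem}
Theorem \ref{thm:main} is consistent with \cite{LO}, since our spirals bifurcate from a degenerate mode. It shows that the exception left open there does occur and survives in the nonlinear problem. For $\Omega\ge0$ the arms are trailing if $\kappa>0$ and leading if $\kappa<0$.
\end{rem}

\begin{rem}
The theorem is an existence result, and we state its limits. The amplitude is small. The unperturbed disc is chosen by us: it is weakly stratified, and its rotation law is smooth but has many narrow dips. The restoring force is buoyancy modified by self-gravity, whereas in \cite{LS} it is mainly epicyclic. Nothing is claimed about stability, about isentropic gas in vacuum, or about stellar discs.
\end{rem}

\begin{rem}
The unperturbed disc is held together by its gravity. Indeed, we shall have $a\le\frac32r^2$, so the angular speed in the inertial frame is at most $\sqrt{3/2}+\frac12<\sqrt3$. The radial attraction is at least $(\pi-C\delta)r$ by Lemma \ref{lem:kernel}. Hence $P$ decreases outwards and is positive inside.
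\end{rem}

The proof has three parts. We first find an operator $-\partial_t\alpha\partial_t+\beta+k_m*$ which annihilates a logarithmic spiral. For this operator the flux of angular momentum carried by the fluid cancels the gravitational one. We then choose $a$ so that the $m$-th mode of the linearization of $\F$ approximates this operator, while the higher modes are non-resonant. Finally, there are four real bifurcation equations. The parameter $p$ solves three of them, and conservation of angular momentum solves the fourth.

\section{Preliminary results}\label{sec:prelim}

\begin{lem}\label{lem:kernel}
Let $b_j=4^{-j}\binom{2j}{j}$ and $n\ge1$. For $r=e^t\ne r'=e^{t'}$ we have
\[
\int_0^{2\pi}\frac{\cos n\vartheta\,d\vartheta}{|r-r'e^{i\vartheta}|}=\frac{k_n(t-t')}{\sqrt{rr'}},\qquad
k_n(t)=2\pi\sum_{j\ge0}b_jb_{j+n}\,e^{-(2j+n+1/2)|t|}.
\]
For $n\ge2$ the function $k_n$ has a positive Fourier transform, and $0<k_n\le k_2\in L^1\cap L^2$. Also $k_2(t)\le Ce^{-5|t|/2}$ for $|t|\ge1$. The potential $U_\D$ of the density $1$ on $\D$ satisfies $U_\D'(r)\ge\pi r$ for $0<r<1$.
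\end{lem}
\begin{proof}
For $s=r'/r<1$ write $|1-se^{i\vartheta}|^{-1}=(1-se^{i\vartheta})^{-1/2}(1-se^{-i\vartheta})^{-1/2}$ and expand both factors by $(1-x)^{-1/2}=\sum b_jx^j$. This gives the formula. The properties of $k_n$ follow because $b_j$ decreases and $b_j\le(2j+1)^{-1/2}$. By the divergence theorem $U_\D'(r)=r^{-1/2}k_1(t)$, and the first term of this series is $\pi r$.
\end{proof}

The next lemma is the core of the construction. For $\kappa>0$ put
\[
A(t)=\frac1{\cosh(5t/3)},\qquad Z(t)=A(t)e^{i\kappa t}.
\]

\begin{lem}\label{lem:model}
Let $m\ge2$ and $\kappa>0$. There are bounded smooth real functions $\alpha,\beta$ with $\inf\alpha>0$ such that the form
\[
\cQ[u]=\int_\R\big(\alpha u_t^2+\beta u^2+u\,(k_m*u)\big)\,dt,\qquad u\in H^1(\R),
\]
satisfies $\cQ(Z,\cdot)=0$ and, for real $u$,
\begin{equation}\label{eq:gap}
\cQ[u]\ge c\min_{\zeta\in\C}\|u-\Re(\zeta Z)\|_{H^1}^2 .
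\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: One exponential kernel.} Fix $\lambda\ge\frac52$ and define
\[
Z_\pm(t)=\int_0^\infty Z(t\pm s)e^{-\lambda s}\,ds,\qquad G=Z_++Z_-=e^{-\lambda|\cdot|}*Z,\qquad F=Z_+-Z_- .
\]
Then $Z_\pm'=\pm(\lambda Z_\pm-Z)$, so that $G'=\lambda F$ and $F'=\lambda G-2Z$. We have $Z_+=ZX_+$ and $Z_-=Z\overline{X_-}$ with
\[
X_\pm(t)=\int_0^\infty\omega_\pm(s)e^{i\kappa s}\,ds,\qquad\omega_\pm(s)=\frac{A(t\pm s)}{A(t)}e^{-\lambda s}.
\]
Let $\nu=5/3$ and $\varsigma=\pm\tanh(\nu(t\pm s))$. Dropping the index $\pm$, we compute
\[
-\frac{\omega'}\omega=\lambda+\nu\varsigma\ge\lambda-\nu>0,\qquad
\frac{\omega''}\omega=(\lambda+\nu\varsigma)^2-\nu^2(1-\varsigma^2)\ge\frac{\lambda^2}2-\nu^2>0 .
\]
Also $e^{-(\lambda+\nu)s}\le\omega\le e^{-(\lambda-\nu)s}$. Integration by parts gives
\[
\Re X=\frac1{\kappa^2}\int_0^\infty\omega''(1-\cos\kappa s)\,ds,\qquad
\Im X=-\frac1\kappa\int_0^\infty\omega'(1-\cos\kappa s)\,ds .
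\]
Hence $\Re X_\pm$ and $\Im X_\pm$ are bounded below by a positive constant independent of $t$. The same is then true of
\[
\alpha_\lambda:=\frac{\Im(\overline{Z_-}Z_+)}{\kappa A^2}=\frac{\Im(X_-X_+)}\kappa
\qquad\text{and}\qquad\frac{\Im(\overline ZF)}{A^2}=\Im X_++\Im X_- .
\]
Since $\Im(\overline ZZ')=\kappa A^2$ and $(\Im\overline{Z_-}Z_+)'=\Im(\overline ZG)$, the function
\[
\beta_\lambda:=\big((\alpha_\lambda Z')'-G\big)/Z
\]
is real. Thus $Z$ lies in the kernel of the real form $\cQ_\lambda$ defined like $\cQ$, with $\alpha_\lambda,\beta_\lambda,e^{-\lambda|\cdot|}$ in place of $\alpha,\beta,k_m$. We also record that
\begin{equation}\label{eq:flux}
\alpha_\lambda\Im(\overline ZZ')+\tfrac12\Im(\overline FG)=0 .
\end{equation}
All derivatives of $\log A$ are bounded. Therefore $X_\pm$, $\alpha_\lambda$, $\beta_\lambda$ and each of their derivatives are $O(1/\lambda)$, uniformly in $t$.

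\emph{Step 2: Positivity.} Let $u\in C_c^\infty(\R)$ be real, and put $\mathsf g=e^{-\lambda|\cdot|}*u$ and $\mathsf f=\mathsf g'/\lambda$. Then $\mathsf f'+2u=\lambda\mathsf g$ and $\int u\mathsf g=\frac\lambda2\int(\mathsf f^2+\mathsf g^2)$. So $\cQ_\lambda[u]$ is the integral of
\[
\mathsf i=\alpha_\lambda u'^2+\beta_\lambda u^2+\frac\lambda2\mathsf f^2+\frac{(\mathsf f'+2u)^2}{2\lambda}.
\]
As $\Im(\overline ZF)\ge cA^2$, there is a unique smooth $\zeta:\R\to\C$ with $u=\Re(\zeta Z)$ and $\mathsf f=\Re(\zeta F)$. We claim that
\[
\mathsf i=\alpha_\lambda\big(\Re\zeta'Z\big)^2+\frac{(\Re\zeta'F)^2}{2\lambda}
+\Big(u\,\Re(\zeta\alpha_\lambda Z')+\frac{\mathsf f}2\Re(\zeta G)\Big)' .
\]
To see this, insert $u'=\Re(\zeta Z')+\Re(\zeta'Z)$ and $\mathsf f'+2u=\lambda\Re(\zeta G)+\Re(\zeta'F)$, and use $(\alpha_\lambda Z')'=\beta_\lambda Z+G$ and $G'=\lambda F$. By the identity
\[
\Re(\zeta z_1)\Re(\zeta'z_2)-\Re(\zeta'z_1)\Re(\zeta z_2)=-\Im(\overline\zeta\zeta')\Im(\overline{z_1}z_2),
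\]
the difference of the two sides is $\Im(\overline\zeta\zeta')$ times the left-hand side of \eqref{eq:flux}. This proves the claim.

For large $|t|$ the last bracket is $O(\mathsf f^2)$, which tends to zero. Since $|Z|+|F|\le CA$ and $\Im(\overline ZF)\ge cA^2$, we obtain
\[
\cQ_\lambda[u]\ge c_\lambda\int A^2|\zeta'|^2\,dt .
\]
The function $A$ is comparable to $e^{-\nu|t|}$, so Hardy's inequality gives $\int A^2|\zeta-\zeta(0)|^2\le C\int A^2|\zeta'|^2$. Consequently $\cQ_\lambda[u]\ge c_\lambda\|u-\Re(\zeta(0)Z)\|_{H^1}^2$.

\emph{Step 3: Summation.} Let $\lambda_j=2j+m+\frac12$ and $\cQ=2\pi\sum_jb_jb_{j+m}\cQ_{\lambda_j}$. The coefficients converge with all derivatives because $\sum b_jb_{j+m}/\lambda_j<\infty$, and the kernels add up to $k_m$. Every term is non-negative. The term $j=0$ gives $\inf\alpha>0$ and \eqref{eq:gap}, which extends to $H^1(\R)$ by density.
\end{proof}

Two-dimensional kernels will be detected by $2\times2$ matrices. Let $Q^p$ be bounded symmetric forms on a real Hilbert space, affine in $p\in O$, where $O\subset\R^3$ is an open ball. Let $\ell$ be a bounded linear map onto $\R^2$, and assume that each $Q^p$ is coercive on $\ker\ell$. Then $Q^p$ has a unique minimizer $u^s$ on $\{\ell=s\}$, and $u^s$ is linear in $s$. The minimum equals $s\cdot M(p)s$, where $M$ is a smooth map into the three-dimensional space of symmetric matrices. We call $M$ the \emph{reduced matrix}.

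\begin{lem}\label{lem:matrix}
\begin{enumerate}
\item[(i)] We have $s\cdot\partial_{p_i}M(p)s'=(\partial_{p_i}Q^p)(u^s,u^{s'})$. If $M(p)=0$, the kernel of $Q^p$ is $\{u^s:s\in\R^2\}$.
\item[(ii)] Let $M_j$ and $M$ be reduced matrices with $M_j\to M$ pointwise on $O$. Suppose that $M(\bar p)=0$ and that $DM(\bar p)$ is invertible. Then for large $j$ the map $M_j$ has a zero $p_j$ such that $DM_j(p_j)$ is invertible and $|p_j-\bar p|\le C|M_j(\bar p)|$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $Q^p(u^s,\cdot)=0$ on $\ker\ell$ and $Q^p(u^s,u^{s'})=s\cdot M(p)s'$. For (ii), the function $p\mapsto s\cdot M_j(p)s$ is a minimum of affine functions, hence concave. If differentiable concave functions on an open convex set converge pointwise to a differentiable function, then they and their gradients converge locally uniformly \cite[Theorems 10.8 and 25.7]{Rock}. By polarization $M_j\to M$ in $C^1_{\rm loc}$. Now apply the contraction principle to $p\mapsto p-DM(\bar p)^{-1}M_j(p)$ near $\bar p$.
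\end{proof}

\section{Fr\'echet derivative of the main problem}\label{sec:frechet}

\begin{pro}\label{pro:smooth}
The map $\F$ is well defined and smooth for small $(y,\Gamma,\eta)$. Its derivative $L=L_p=D_y\F(0;p,0,0)$ has the form $L^0+L^1$, where $L^0:\X\to\Y$ is an isomorphism and $L^1$ maps $\X$ boundedly into $C^{1,3/4}(\overline\D)\times C^{3/4}(\partial\D)$. Both operators commute with rotations.
\end{pro}
\begin{proof}
Put $d_h(x,x')=\int_0^1h'(x'+s(x-x'))\,ds$. Then $f(x)-f(x')=(x-x')(1+d_h)$, so $f$ is injective if $\|h'\|_\infty<1$, and
\[
\tilde U(x)=-\int_\D\frac{\big(R(\tilde\psi)\tilde q\,|f'|^2\big)(x')}{|1+d_h(x,x')|}\,\frac{dx'}{|x-x'|}.
\]
The map $h\mapsto d_h$ is linear and bounded into the Banach algebra $C^{1/2}(\overline\D\times\overline\D)$. Integration in $x'$ against $|x-x'|^{-1}$ is bounded from this algebra to $C^{1/2}(\overline\D)$, because
\[
\int_\D\big||x_1-x'|^{-1}-|x_2-x'|^{-1}\big|\,dx'\le C|x_1-x_2|^{3/4}.
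\]
Composition with a smooth function is a smooth operation on H\"older spaces. Hence $\tilde U$ and $\tilde H$, with values in $C^{1/2}(\overline\D)$, are smooth functions of $(y,\tilde q,p,\Gamma)$. The equation for $\tilde q$ in \eqref{eq:ansatz} reduces to $\tilde q=1$ at $\eta=0$, so the implicit function theorem gives $\tilde q$ as a smooth function of $(y,p,\Gamma,\eta)$. By conformal invariance, $|f'|^2\tilde\cE$ is the sum of $\dv(\nabla\tilde\psi/\tilde q)$ and a function in $C^{1/2}$. Finally, $\Delta^{-1}$ maps $\dv C^{1/2}+C^{1/2}$ boundedly into $C^{1,1/2}$ \cite[Theorems 8.33 and 8.34]{GT}. Thus $\F$ is smooth.

For a variation $(\phi,g)\in\X$ set
\[
L^0(\phi,g)=\Big(\phi,\ \tfrac32\Re g'-\sqrt{\tfrac32}\,\partial_r\phi\Big).
\]
This is an isomorphism, since the conjugation operator is bounded on $C^{1/2}(\partial\D)$. The first component of $L^1=L-L^0$ is $\Delta^{-1}$ of a function in $C^{1/2}$. The second is minus the variation of $\tilde W$. It consists of $\Omega^2\Re(\bar xg)$ and of an integral over $\D$ whose integrand is $O(|x-x'|^{-1})$, with $x$-gradient $O(|x-x'|^{-2})$. Here we used $|d_g|+|x-x'||\nabla_xd_g|\le C\|g'\|_\infty$. Such an integral belongs to $C^{3/4}$.
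\end{proof}

We now compute $L$ on each Fourier mode. Let $U_1$ be the potential of $(\Sigma_0-1)/\delta$, which is smooth and independent of $\delta$. Put
\[
w=r^{1/2}W_0'(r),\qquad d=U_1'(1),\qquad c_n=\sum_{j=1}^{n-1}\frac4{2j+1}\le\frac43(n-1).
\]
For $n\ge2$ define on $\cH$ the form
\begin{equation}\label{eq:Qn}
\begin{aligned}
Q_n[\xi]={}&\int_{-\infty}^0\Big(a\xi_t^2+\big((n^2-1)a-\delta\chi w\big)\xi^2\Big)dt
+\delta^2\int\chi\xi\,\big(k_n*(\chi\xi)\big)\,dt\\
&+2\delta\,\xi(0)\big(k_n*(\chi\xi)\big)(0)-(c_n-\Omega^2+\delta d)\,\xi(0)^2 .
\end{aligned}
\end{equation}
It is the sum of a coercive form and a compact one. An element of $\X$ of mode $n\in m\N$ is a pair $y=(\Re(\phi_n(r)e^{in\theta}),\zeta x^{n+1})$ with $\zeta\in\C$. We associate with it the complex \emph{displacement}
\[
\xi=\zeta r^{n+1}-\phi_n/\psi_0' .
\]
The displacement determines $y$, since $\xi(0)=\zeta$.

\begin{lem}\label{lem:modes}
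Let $\Re(\mathfrak f(r)e^{in\theta})$ be smooth on $\overline\D$ and let $\mathfrak b\in\C$. An element $y$ of mode $n$ satisfies
\[
Ly=\big(\Delta^{-1}\Re(\mathfrak fe^{in\theta}),\ \Re(\mathfrak be^{in\theta})\big)
\]
if and only if its displacement satisfies
\begin{equation}\label{eq:weak}
Q_n(\xi,u)=\int_{-\infty}^0r^2\psi_0'\,\mathfrak f\,u\,dt+\mathfrak b\,u(0)\qquad\text{for all }u\in\cH .
\end{equation}
Every solution $\xi\in\cH+i\cH$ of \eqref{eq:weak} is the displacement of a smooth $y\in\X$.
\end{lem}
\begin{proof}
Write $g=\zeta x^{n+1}$ and suppress $\Re(\,\cdot\,e^{in\theta})$. At a fixed point of the physical plane, the variation of $\psi$ is $\dot\psi=\phi-g\cdot\nabla\psi_0=-\psi_0'\xi$, and that of the density is
\begin{equation}\label{eq:sigma}
\dot\Sigma=-\Sigma_0'\xi=\delta\chi r^{-3/2}\xi .
\end{equation}
The boundary moves in the normal direction by $\xi(0)$. By Lemma \ref{lem:kernel}, the variation of $U$ at interior points is
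\[
\dot U=-r^{-1/2}\big(\delta\,k_n*(\chi\xi)+k_n\,\xi(0)\big).
\]

Since $\cE$ vanishes on the unperturbed solution, the first component of $Ly$ is $\Delta^{-1}$ of
\[
\mathfrak f=\Delta\dot\psi-S\dot\psi+R'(\psi_0)\dot U,\qquad S=B''(\psi_0)-R''(\psi_0)W_0-2\Omega(\sqrt R)'(\psi_0).
\]
Differentiating the unperturbed equation in $r$ gives $\psi_0'''+\psi_0''/r-\psi_0'/r^2=S\psi_0'-R'(\psi_0)W_0'$. We use this to eliminate $S$. With $\psi_0'^2=a$ and $R'(\psi_0)\psi_0'=-\delta\chi r^{-3/2}$ we find
\begin{equation}\label{eq:interior}
r^2\psi_0'\,\mathfrak f=-(a\xi_t)_t+\big((n^2-1)a-\delta\chi w\big)\xi+\delta\chi\big(\delta\,k_n*(\chi\xi)+k_n\,\xi(0)\big).
\end{equation}

On $\partial\D$ the second component of $L^0y$ equals $a\xi_t(0)$. To find the variation of $\tilde W$ there, split $\Sigma=1+(\Sigma-1)$. The second part is supported away from the boundary and contributes $\delta d\,\xi(0)-\delta(k_n*(\chi\xi))(0)$. The first part contributes, at $x\in\partial\D$,
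\[
-\int_\D\dv_{x'}\frac{g(x')-g(x)}{|x-x'|}\,dx'=\int_{\partial\D}\frac{(g(x)-g(x'))\cdot x'}{|x-x'|}\,ds(x')
=\xi(0)\int_0^\pi\frac{\cos\vartheta-\cos n\vartheta}{\sin(\vartheta/2)}\,d\vartheta .
\]
The last integral is $c_n$, because $\cos j\vartheta-\cos(j+1)\vartheta=2\sin((j+\frac12)\vartheta)\sin(\vartheta/2)$. The centrifugal term contributes $-\Omega^2\xi(0)$. Hence
\begin{equation}\label{eq:bdry}
\mathfrak b=a\xi_t(0)-(c_n-\Omega^2+\delta d)\,\xi(0)+\delta\big(k_n*(\chi\xi)\big)(0).
\end{equation}

Equation \eqref{eq:weak} is the weak form of \eqref{eq:interior} and \eqref{eq:bdry}. If $y\in\X$, then $|\phi_n|+r|\phi_n'|=O(r^{3/2})$ since $n\ge2$, and so $\xi\in\cH+i\cH$. Conversely, a solution of \eqref{eq:weak} gives $\dot\psi\in H^1(\D)$ which solves the equation for $\mathfrak f$ weakly in $\D$, as a point has zero capacity. It is smooth in $\D$ by elliptic regularity, and smooth up to $r=1$ by \eqref{eq:interior}.
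\end{proof}

\section{Kernel and range of the linearized operator}\label{sec:linear}

In this section $m\ge2$, $\kappa>0$ and $|\Omega|\le\frac12$ are fixed.

\subsubsection*{Unfolding and truncation of the model}
Write $Z=Z_1+iZ_2$. The functions $Z_1^2,Z_1Z_2,Z_2^2$ are linearly independent on $(-1,1)$. So there is $\mathbf e\in C_c^\infty((-1,1);\R^3)$ such that $p\mapsto\big(\int(p\cdot\mathbf e)Z_iZ_j\,dt\big)_{ij}$ is a bijection from $\R^3$ onto the symmetric matrices. Put
\[
\cQ^p[u]=\cQ[u]+\int(p\cdot\mathbf e)u^2\,dt,\qquad\ell(u)=\big(u(0),u(\pi/2\kappa)\big).
\]
The vectors $\ell(Z_1),\ell(Z_2)$ form a basis of $\R^2$. By \eqref{eq:gap}, $\cQ^p$ is therefore uniformly coercive on $\ker\ell$ for $p$ in the closure of a small ball $O$ centred at $0$. Its reduced matrix $M_\infty$ satisfies $M_\infty(0)=0$, and $DM_\infty(0)$ is invertible by Lemma \ref{lem:matrix}(i).

Let $T\ge3+\pi/\kappa$ and set
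\[
t_0=-2T,\qquad r_0=e^{t_0},\qquad I=[-3T,-T].
\]
From now on $Z,\alpha,\beta,\mathbf e,\ell,\cQ^p$ are translated by $t_0$, so that they are centred at the midpoint of $I$. This does not change $M_\infty$.

We need an inequality near the edge. For $n\ge2$,
\begin{equation}\label{eq:trace}
\frac32\int_{-\log3}^0e^{2t}\big(\xi_t^2+(n^2-1)\xi^2\big)\,dt\ge\frac{60}{41}(n-1)\,\xi(0)^2 .
\end{equation}
Indeed, for given $\xi(0)$ the minimizer is a multiple of $(n+1)e^{(n-1)s}+(n-1)e^{-(n+1)s}$, where $s=t+\log3$. The minimum is $\frac32\xi(0)\xi_t(0)$, and $\xi_t(0)/\xi(0)\ge(n-1)\frac{1-3^{-2n}}{1+3^{-2n}}\ge\frac{40}{41}(n-1)$. In particular
\begin{equation}\label{eq:D}
D:=\min_{\zeta(0)=1}\ \frac32\int_{-T}^0e^{2t}\big(\zeta_t^2+(m^2-1)\zeta^2\big)\,dt-c_m+\Omega^2\ \ge\ \frac1{10}.
\end{equation}
On $H_0^1(I)$ define
\[
\cQ_T^p[u]=\cQ^p[u]-D^{-1}\big((k_m*u)(0)\big)^2 .
\]
The last term will account for the response of the free boundary.

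\begin{lem}\label{lem:trunc}
For large $T$ the forms $\cQ_T^p$, $p\in\overline O$, are coercive on $\ker\ell$. Their reduced matrix $M_T$ has a zero $p_T\in O$ at which $DM_T$ is invertible. The complex element $u_T$ of the kernel of $\cQ_T^{p_T}$ with $\ell(u_T)=\ell(Z)$ satisfies $\|u_T-Z\|_{H^1(\R)}\le Ce^{-5T/3}$, with $C$ independent of $T$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:kernel}, the form $\cQ_T^p-\cQ^p$ has norm at most $Ce^{-5T}$. This gives uniform coercivity on $\ker\ell$. It also gives $M_T\to M_\infty$ pointwise, the upper bound being obtained by cutting off the minimizers of $\cQ^p$.

Let $Z_T\in H_0^1(I)$ be a cutoff of $Z$ with $\ell(Z_T)=\ell(Z)$ and $\|Z_T-Z\|_{H^1}\le Ce^{-5T/3}$. Use $\cQ\ge0$ for a lower bound, and $Z_T$ as a competitor for an upper bound. This shows $|M_T(0)|\le Ce^{-5T/3}$. Lemma \ref{lem:matrix}(ii) now yields $p_T$, with $|p_T|\le Ce^{-5T/3}$. The difference $u=u_T-Z_T$ lies in $\ker\ell$, and since $\cQ(Z,\cdot)=0$,
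\[
c\|u\|_{H^1}^2\le\cQ_T^{p_T}(u,\bar u)=-\cQ_T^{p_T}(Z_T,\bar u)\le Ce^{-5T/3}\|u\|_{H^1}.\qedhere
\]
\end{proof}

\subsubsection*{Choice of the rotation law}
Fix $T$ as in Lemma \ref{lem:trunc}. Constants may now depend on $T$, but not on $\delta$, $n$ or $p\in\overline O$. Choose $\chi$ equal to $1$ on $I$ and supported in $[-3T-1,-T+1]$. By Lemma \ref{lem:kernel}, for small $\delta$ we have $W_0'\ge2r$, and so $c\le w\le C$ on the support of $\chi$.

The single function $a$ has to produce both coefficients $\alpha$ and $\beta$. We achieve this by letting it oscillate. Divide $I$ into $\lceil1/\delta\rceil$ equal cells. The middle part of each cell, of relative length $\delta^2$, is called a \emph{link}. Set
\begin{equation}\label{eq:a}
a=\begin{cases}
\delta^4\alpha&\text{on the links},\\[2pt]
\dfrac{\delta w+\delta^2(\beta+p\cdot\mathbf e)}{m^2-1}&\text{on the rest of }I,\\[8pt]
\frac32e^{2t}&\text{outside }I .
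\end{cases}
\end{equation}
We make $a$ smooth by interpolating between these three expressions, with a partition of unity independent of $p$, on a subset of $I$ of measure at most $\delta^5$. Then $a$ is affine in $p$, and $c\delta^4\le a\le\frac32e^{2t}$ on $I$ for small $\delta$.

Put $\hat a=\delta^{-2}a$. As $\delta\to0$ we have, uniformly in $p$,
\begin{equation}\label{eq:homog}
\int_{-3T}^t\frac{ds}{\hat a}\to\int_{-3T}^t\frac{ds}\alpha\ \text{ uniformly on }I,\qquad
(m^2-1)\hat a-\frac w\delta\to\beta+p\cdot\mathbf e\ \text{ in }L^1(I).
\end{equation}
Indeed, $1/\hat a$ equals $1/(\delta^2\alpha)$ on the links and is $O(\delta)$ on the rest of $I$. The second expression is $O(1/\delta)$ on the links and equals $\beta+p\cdot\mathbf e$ on the rest of $I$. The interpolation set contributes $O(\delta^3)$ in both cases.

Write $\cN[\xi]=\int_{(-\infty,0]\setminus I}e^{2t}(\xi_t^2+\xi^2)\,dt$.

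\begin{lem}\label{lem:nonres}
For small $\delta$ and all $n\ge2$,
\begin{equation}\label{eq:lower}
Q_n[\xi]\ge\int_I\Big(a\xi_t^2+\big((n^2-1)a-\delta w\big)\xi^2\Big)dt+c\,\cN[\xi]-C\delta^2\int_I\xi^2\,dt .
\end{equation}
Moreover, $Q_n$ is positive definite for every $n\ge2m$.
\end{lem}
\begin{proof}
For small $\delta$ we have $c_n-\Omega^2+\delta d\le\frac{27}{20}(n-1)$. By \eqref{eq:trace}, the last term of \eqref{eq:Qn} thus uses up at most $\frac{19}{20}$ of the integral of $a(\xi_t^2+(n^2-1)\xi^2)$ outside $I$. What remains controls $\cN[\xi]+\xi(0)^2$, and it absorbs the term $\delta\chi w\xi^2$ outside $I$. The double convolution term is non-negative. Since $k_n\le k_2\in L^2$, the mixed term is bounded by a small multiple of $\xi(0)^2$ plus $C\delta^2\int\chi^2\xi^2$. This proves \eqref{eq:lower}.

Let $n\ge2m$, so that $n^2-1\ge4(m^2-1)$. Then $(n^2-1)a-\delta w\ge2\delta w$ on $I$, except on a set of measure $O(\delta^2)$, where it is at least $-\delta w$. Hence
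\[
Q_n[\xi]\ge\int_I\big(a\xi_t^2+c\delta\xi^2\big)\,dt+c\,\cN[\xi]-C\delta^3\max_I\xi^2 .
\]
By \eqref{eq:homog}, $\max_I\xi^2\le C\int_I\xi^2+C\delta^{-2}\int_Ia\xi_t^2$. So the last term can be absorbed.
\end{proof}

\subsubsection*{The resonant mode}
Write $\cQ^p_{T,\delta}=\delta^{-2}Q_m$. Elements of $H_0^1(I)$ are extended by zero.

\begin{lem}\label{lem:gamma}
Let $\delta\to0$ along a sequence, and let $p_\delta\to p$ in $\overline O$.
\begin{enumerate}
\item[(i)] Suppose that $\max_I|\xi_\delta|$ and $\cQ_{T,\delta}^{p_\delta}[\xi_\delta]$ are bounded above. Then a subsequence of $\chi\xi_\delta$ converges uniformly to some $u\in H_0^1(I)$, and along it $\liminf\cQ_{T,\delta}^{p_\delta}[\xi_\delta]\ge\cQ_T^p[u]$.
\item[(ii)] For each $u\in H_0^1(I)$ there are $\xi_\delta\in\cH$ with $\ell(\xi_\delta)=\ell(u)$ and $\cQ_{T,\delta}^{p_\delta}[\xi_\delta]\to\cQ_T^p[u]$.
\end{enumerate}
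\end{lem}
\begin{proof}
(i) By \eqref{eq:lower} and \eqref{eq:homog}, the quantities $\int_I\hat a\,\xi_{\delta,t}^2$ and $\delta^{-2}\cN[\xi_\delta]$ are bounded. So $\chi\xi_\delta\to0$ uniformly outside $I$, and on $I$
\[
|\xi_\delta(t)-\xi_\delta(t')|^2\le C\Big|\int_t^{t'}\frac{ds}{\hat a}\Big|\le C|t-t'|+o(1).
\]
Hence a subsequence of $\chi\xi_\delta$ converges uniformly to a continuous $u$ vanishing outside $I$. For $\varphi\in C^1(I)$,
\[
\int_I\hat a\,\xi_{\delta,t}^2\ge2\int_I\xi_{\delta,t}\varphi-\int_I\frac{\varphi^2}{\hat a}\longrightarrow-2\int_Iu\varphi_t-\int_I\frac{\varphi^2}\alpha .
\]
Taking the supremum over $\varphi$ shows that $u\in H_0^1(I)$ and $\liminf\int_I\hat a\,\xi_{\delta,t}^2\ge\int\alpha u_t^2$.

The term of order zero on $I$ and the double convolution term converge to the corresponding terms of $\cQ^p[u]$. The contribution of $t<-3T$ is non-negative. On $[-T,0]$ the functions $\zeta=\xi_\delta/\delta$ are bounded in $H^1$, and the remaining terms add up to
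\begin{equation}\label{eq:outer}
\frac32\int_{-T}^0e^{2t}\big(\zeta_t^2+(m^2-1)\zeta^2\big)dt-(c_m-\Omega^2)\zeta(0)^2+2\zeta(0)(k_m*u)(0)+o(1).
\end{equation}
By \eqref{eq:D} this is at least $-D^{-1}((k_m*u)(0))^2+o(1)$.

(ii) By density and a diagonal argument we may assume that $u$ is smooth on $I$. Let $\zeta$ minimize the expression \eqref{eq:outer} without its error term. Put $\xi_\delta=0$ for $t\le-3T$, put $\xi_\delta=\delta\zeta$ on $[-T,0]$, and on $I$ set
\[
\xi_\delta(t)=\int_{-3T}^t\frac{\alpha u_t+\varrho_\delta}{\hat a}\,ds .
\]
Here $\varrho_\delta$ is constant on each of the three intervals into which the two evaluation points of $\ell$ divide $I$. Its values are chosen so that $\ell(\xi_\delta)=\ell(u)$ and $\xi_\delta$ is continuous at $-T$. By \eqref{eq:homog} we have $\varrho_\delta\to0$, then $\xi_\delta\to u$ uniformly on $I$, and $\int_I\hat a\,\xi_{\delta,t}^2\to\int\alpha u_t^2$. The other terms converge as in (i).
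\end{proof}

\begin{pro}\label{pro:kernel}
Let $\tau>0$. For $T$ large, and then $\delta$ small, there is $p_*\in O$ such that at $p=p_*$:
\begin{enumerate}
\item[(i)] $Q_n$ is positive definite for all $n\ge2m$;
\item[(ii)] the kernel of $Q_m$ has a basis $\xi_1,\xi_2$ such that $\xi_*=\xi_1+i\xi_2$ satisfies
\[
\sup_{t\in\R}\ e^{-3(t-t_0)/2}\,|\chi\xi_*-Z|\le\tau/2;
\]
\item[(iii)] the map $\dot p\mapsto\big((\partial_{\dot p}Q_m)(\xi_i,\xi_j)\big)_{ij}$ is onto the symmetric matrices.
\end{enumerate}
\end{pro}
\begin{proof}
Part (i) is contained in Lemma \ref{lem:nonres}. Next, there is no sequence with
\[
\delta\to0,\qquad\max_I|\xi_\delta|=1,\qquad\ell(\xi_\delta)\to0,\qquad\limsup\cQ_{T,\delta}^{p_\delta}[\xi_\delta]\le0 .
\]
Otherwise Lemma \ref{lem:gamma}(i) would give $u\ne0$ in $\ker\ell$ with $\cQ_T^p[u]\le0$. Together with \eqref{eq:lower}, this shows that for small $\delta$ the forms $\cQ_{T,\delta}^p$ are positive definite on $\ker\ell$. Being coercive up to a compact form, they are coercive there.

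The same observation, applied after normalization, shows that the minimizers on $\{\ell=s\}$ stay bounded on $I$. Their energies are bounded above by Lemma \ref{lem:gamma}(ii). By Lemma \ref{lem:gamma}, the reduced matrices therefore converge pointwise to $M_T$. Moreover, if $p_\delta\to p$, then $\chi$ times the minimizer converges uniformly to the minimizer of $\cQ_T^p$.

Lemma \ref{lem:matrix} now provides parameters $p_*\to p_T$ at which the kernel is two-dimensional and (iii) holds. Let $\xi_*$ be the complex element of the kernel with $\ell(\xi_*)=\ell(Z)$. Then $\chi\xi_*\to u_T$ uniformly as $\delta\to0$. On $I$ the weight in (ii) is at most $e^{3T/2}$, so Lemma \ref{lem:trunc} bounds the weighted difference by $Ce^{-T/6}+o(1)$, with $C$ independent of $T$. Outside $I$ the weight times $|Z|$ is at most $2e^{-T/6}$, and the weight times $\chi\xi_*$ tends to zero uniformly. This proves (ii).
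\end{proof}

\subsubsection*{The range}
Fix $T,\delta,p_*$ as in Proposition \ref{pro:kernel}, and write $L=L_{p_*}$. Let $y_*\in\X$ be the element of mode $m$ with displacement $\xi_*$, so that $Ly_*=0$. Put
\[
\dot\psi_*=-\psi_0'\Re(\xi_*e^{im\theta}),\qquad\Theta=\chi\,\partial_\theta\dot\psi_* .
\]

\begin{pro}\label{pro:range}
There is a finite-dimensional space of smooth functions $\Gamma$ for which the following map has finite-dimensional kernel and is onto $\Y$:
\begin{equation}\label{eq:total}
(y,\dot p,\Gamma,\mu)\mapsto Ly+(\partial_{\dot p}L_p)y_*+\big(-\Delta^{-1}\Gamma'(\psi_0),\Gamma(0)\big)-\mu\,(\Delta^{-1}\Theta,0).
\end{equation}
\end{pro}
\begin{proof}
By Proposition \ref{pro:smooth}, $L$ is a Fredholm operator. So it suffices to prove surjectivity when $\Gamma$ ranges over all smooth functions. Let $\mathcal R$ be the range in that case. It contains a closed subspace of finite codimension, hence it is closed. Split $\X$ and $\Y$ into the mode $0$, the mode $m$, and the complement of these. The projections are bounded and commute with $L^0$ and $L^1$.

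On the complement $L$ is Fredholm of index zero. Every Fourier mode of an element of its kernel is again in the kernel, and vanishes by Lemma \ref{lem:modes} and Proposition \ref{pro:kernel}(i). So $L$ is bijective on the complement.

For $z\in\Y$ of mode $0$ or $m$, write $z=L(L^0)^{-1}z-L^1(L^0)^{-1}z$. The last term lies in $C^{1,3/4}\times C^{3/4}$, so it is a limit in $\Y$ of smooth data of the same mode. It therefore remains to show that $\mathcal R$ contains all smooth data of modes $0$ and $m$. For mode $0$ this is achieved by $\Gamma$ alone, since every smooth radial function on $\overline\D$ is a smooth function of $\psi_0$.

To smooth data of mode $m$ we associate a real $2\times2$ matrix. Its $j$-th column consists of the real and imaginary parts of the right-hand side of \eqref{eq:weak} at $u=\xi_j$. By Lemma \ref{lem:modes} and the Fredholm alternative, the data lie in the range of $L$ if this matrix vanishes. So we must check that $\dot p$ and $\mu$ generate all matrices.

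Let $\xi^p$ be the displacement of the fixed element $y_*$ at the parameter $p$. Apply \eqref{eq:weak} to $L_py_*$ and differentiate at $p_*$, where $L_py_*$ vanishes. Since $Q_m(\partial_{\dot p}\xi^p,\xi_j)=0$, the matrix of $(\partial_{\dot p}L_p)y_*$ is $((\partial_{\dot p}Q_m)(\xi_i,\xi_j))_{ij}$. By Proposition \ref{pro:kernel}(iii) we obtain all symmetric matrices in this way. For $(\Delta^{-1}\Theta,0)$ we have $\mathfrak f=-im\chi\psi_0'\xi_*$. The off-diagonal entries of its matrix differ by $m\int\chi r^2a|\xi_*|^2\,dt\ne0$, so this matrix is not symmetric.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and consequences}\label{sec:proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
We may assume $\kappa>0$. For $\kappa<0$ one carries out the construction with $|\kappa|$ and replaces $\xi_*$ by its conjugate. Take $T$ so large that also $r_0<\tau$.

\paragraph{Step 1: A forced solution.} Define
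\[
\mathbb G(\eps,\eta';y,p,\Gamma,\mu)=\eps^{-1}\F(\eps y;p,\eps\Gamma,\eps\eta')-\mu\,(\Delta^{-1}\Theta,0).
\]
Since $\F$ is smooth and $\F(0;p,0,0)=0$, this map extends smoothly to $\eps=0$. It vanishes at $(0,0;y_*,p_*,0,0)$, and its derivative there with respect to $(y,p,\Gamma,\mu)$ is \eqref{eq:total}. We restrict these variables to a complement of the kernel and apply the implicit function theorem. For all small $(\eps,\eta')$ we obtain a zero of $\mathbb G$, which tends to $(y_*,p_*,0,0)$ as $(\eps,\eta')\to0$.

For $\eps>0$ and $\eta=\eps\eta'\ge0$ this gives a domain $E$ and functions $\psi\in C^{1,1/2}(\overline E)$ and $q,H\in C^{1/2}(\overline E)$ with
\begin{equation}\label{eq:forced}
|f'|^2\tilde\cE=\eps\mu\,\Theta\ \text{ in }\D,\qquad\psi=H=0\ \text{ on }\partial E .
\end{equation}
For small $\eta$, the relations \eqref{eq:ansatz} express $q$ pointwise as a smooth function of $(\psi,\nabla\psi,W)$ which is $C^1$-close to $1$. So \eqref{eq:forced} is a uniformly elliptic quasilinear equation for $\psi$. The potential $U$ is locally one derivative smoother than $\Sigma$ in H\"older spaces. Difference quotients and interior Schauder estimates then show by induction that $\psi$, $q$ and $W$ are smooth in $E$.

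\paragraph{Step 2: Angular momentum.} We show that $\mu=0$. Multiply \eqref{eq:residual} by $Jx$ and use $\dv(\Sigma v)=0$. This gives
\[
\dv\Big(\Sigma\,(v\cdot Jx)\,v+\Omega|x|^2\,\Sigma v+P\,Jx\Big)+\Sigma\,\partial_\theta U=-\cE\,\partial_\theta\psi .
\]
The field under the divergence is continuous on $\overline E$, and its normal component vanishes on $\partial E$. Moreover $\int_E\Sigma\,\partial_\theta U\,dx=0$. For smooth compactly supported densities this follows from the symmetry and rotation invariance of the kernel. It extends to our case because $\Sigma\mapsto U$ is continuous from $L^2(B_2)$ to $H^1(B_2)$, where $B_2$ is the disc of radius $2$. Integrating over $E$ and using \eqref{eq:forced}, we get
\[
\mu\int_\D\Theta\ \eps^{-1}(\partial_\theta\psi)\circ f\,dx=0 .
\]
As $(\eps,\eta')\to0$, the function $\eps^{-1}(\partial_\theta\psi)\circ f$ converges uniformly to $\partial_\theta\dot\psi_*$. The integral therefore tends to $\int_\D\chi\,(\partial_\theta\dot\psi_*)^2\,dx>0$. Hence $\mu=0$ for small $(\eps,\eta')$. We have solved \eqref{eq:EP}, and (i) holds.

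\paragraph{Step 3: Shape of the density.} The function $(\Sigma-\Sigma_0)\circ f\in C(\overline\D)$ depends smoothly on the arguments of $\F$, and it vanishes at $(0;p,0,0)$ for every $p$. By \eqref{eq:sigma},
\[
\eps^{-1}(\Sigma-\Sigma_0)\circ f\longrightarrow\delta\chi r^{-3/2}\Re(\xi_*e^{im\theta})
\qquad\text{uniformly as }(\eps,\eta')\to0 .
\]
With the translation by $t_0=\log r_0$ we have
\[
(r/r_0)^{-3/2}\Re(Ze^{im\theta})=\mathcal A(r/r_0)\cos\big(m\theta+\kappa\log(r/r_0)\big).
\]
Also $f$ tends uniformly to the identity. We rename $\delta r_0^{-3/2}\eps$ as $\eps$. Then \eqref{eq:spiral} follows from Proposition \ref{pro:kernel}(ii), provided that $\eps$ and $\eta/\eps$ are small. Finally, $(\nabla\psi)\circ f$ converges uniformly to $\nabla\psi_0$, and $\psi_0'$ is bounded below for $r\ge\tau r_0/2$. This gives (iii). \qed

\subsubsection*{Proof of Corollary \ref{cor:main}}
For small $\tau$ the circles in question lie in $E$, and $\mathcal A(r/r_0)\ge c(\Lambda)>0$ on them. At a maximum point of $\Sigma$ on such a circle, \eqref{eq:spiral} implies
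\[
\cos\big(m\theta+\kappa\log(r/r_0)\big)\ge1-2\tau/c(\Lambda).
\]
This is the first assertion.

An axis of symmetry would pass through the centre of mass, which is the origin by (i). The numbers $\int_0^{2\pi}\Sigma e^{-im\theta}\,d\theta$ would then lie on one real line through $0$ for all $r\le\frac12$. By \eqref{eq:spiral} they equal
\[
\pi\eps\Big(\mathcal A(r/r_0)\,e^{i\kappa\log(r/r_0)}+O(\tau)\Big).
\]
For small $\tau$, the values at $r=r_0$ and at $r=r_0e^{\pi/(2|\kappa|)}$ are linearly independent over $\R$. This is a contradiction. \qed

\end{document}
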